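\documentclass[10pt]{article}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\newcommand{\der}{\partial}
\newcommand{\mI}{\mathbb{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\ints}{{\textstyle\int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{The Strong Compact-Fredholm Alternative for integro-differential operators: a proof by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mI_1=K\langle x,\frac{d}{dx},\int\rangle$ be the algebra of polynomial integro-differential operators over a field $K$ of characteristic zero. Bavula proved that an element of $\mI_1$ either has finite rank on every simple module or is Fredholm on every simple module. A short, self-contained proof of this {\em Strong Compact-Fredholm Alternative} is given, for all left and right modules of finite length. The solutions of an equation are counted by a single injective linear map, a variant of the one in Joseph's proof of Bernstein's inequality. No classification of simple modules, extension of scalars, Hilbert polynomial or form of Quillen's Lemma is used.

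{\em Key Words: integro-differential operator, the Weyl algebra, Fredholm operator, simple module, linear growth, coherent algebra.}

{\em Mathematics subject classification 2020: 16S32, 16D60, 16P90, 16P70.}
\end{abstract}

\section{Introduction}

The following notation is fixed: $K$ is any field of characteristic zero and $\dim:=\dim_K$; $\N:=\{0,1,\ldots\}$; modules are left modules unless stated otherwise; $\der$ and $\int$ are the operators $x^n\mapsto nx^{n-1}$ and $x^n\mapsto\frac{x^{n+1}}{n+1}$ on $K[x]$, and $H:=\der x$. Inside $\End_K(K[x])$ we have the {\em Weyl algebra} $A_1:=K\langle x,\der\rangle$, the {\em algebra of polynomial integro-differential operators} $\mI_1:=K\langle x,\der,\int\rangle$, and the span $F$ of the elements
$$e_{ij}:=\ints^i\der^j-\ints^{i+1}\der^{j+1},\qquad i,j\in\N .$$
The linear map by which an element $a$ acts on a module $M$ is written $a_M$. A linear map is {\em compact} if its image has finite dimension, and {\em Fredholm} if its kernel and cokernel do.

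\medskip

The subject of this paper is the central finiteness theorem of Bavula's paper \cite{Bav-line}, Theorem 3.1 there. His results on endomorphism algebras, indices, coherence and generators of one-sided ideals are all derived from it.

\begin{itemize}
\item (Theorem \ref{SCFA}, the Strong Compact-Fredholm Alternative) {\em Let $a\in\mI_1$ and let $M$ be a nonzero left or right $\mI_1$-module of finite length. Then}
\begin{enumerate}
\item $\dim\ker(a_M)<\infty$ {\em iff} $\dim\coker(a_M)<\infty$ {\em iff} $a\notin F$.
\item $\dim\im(a_M)<\infty$ {\em iff} $a\in F$.
\end{enumerate}
\end{itemize}

In \cite{Bav-line}, where statement 2 is given for simple modules, the module $K[x]$ is treated by a separate computation. The other simple modules are shown to have finite length after $K$ is replaced by its algebraic closure. The essential step is then quoted from the theory of generalized Weyl algebras (Theorem 4, \cite{Bav-GWA}).

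The prototype is the theorem of McConnell and Robson \cite{McR} that a nonzero element $b\in A_1$ is Fredholm on each simple $A_1$-module $M$. The shortest earlier argument for this that I know starts from $\ker(b_M)=\Hom_{A_1}(A_1/A_1b,M)$. It needs two theorems: that $A_1/A_1b$ has finite length, and that simple modules have finite dimensional endomorphism algebras (Quillen's Lemma \cite{Quillen}, applied after extending scalars). Here both are replaced by one dimension count, and both come out as corollaries.

\medskip

Section \ref{GROWTH} contains two elementary observations: a power of $\der$ carries each element of $\mI_1\setminus F$ into $A_1\setminus\{0\}$, and each simple $\mI_1$-module has linear growth. The structure of $\mI_1$ used there is due to Bavula \cite{Bav-poly,Bav-line}, as is the device of removing $F$ by a power of $\der$. The little that is needed is proved.

\medskip

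In Section \ref{ALT}, the Alternative is deduced from the following estimate.

\begin{itemize}
\item (Theorem \ref{count}) {\em If an $A_1$-module $M$ has linear growth with constant $c$, and $0\neq b\in A_1$ has total degree at most $d$, then $\dim\ker(b_M)\leq 4cd$ and $\dim\coker(b_M)\leq 5cd$.}
\end{itemize}

The idea is that $r$ independent solutions of $bv=0$ embed a space of dimension about $rn^2/2$ into one of dimension at most about $dn\cdot 2cn$. The injectivity is Lemma \ref{indep}. For $r=1$ this is in substance Joseph's lemma (Section 9.4, \cite{Cou}), which was extended to simple filtered algebras by Bavula \cite{Bav-fd}; see also \cite{AHJNTW}. Without its degree bounds it is a classical property of central simple algebras. The step that I have not found in the literature is to apply it to $r$ solutions at once and to factor the resulting maps through $A_1/A_1b$. The passage from the kernel to the cokernel is a standard comparison of dimensions along a filtration.

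\medskip

{\em The proof of the Alternative is complete at the end of Section \ref{ALT}.} The last two sections are supplements. They recover the other main results of \cite{Bav-line} on modules, by condensed forms of known arguments. Section \ref{COH} follows \cite{Bav-line} and shows that $\mI_1$ is coherent and that its finitely generated one-sided ideals have two generators. Section \ref{CLASS} classifies the simple modules by the method of Block \cite{Block} and Bavula \cite{Bav-GWA}. Centralizers and quotient rings are not considered.

\section{Growth of simple $\mI_1$-modules}\label{GROWTH}

In this section, we relate the elements and the simple modules of $\mI_1$ to the Weyl algebra.

\medskip

{\bf The ideal $F$ and the factor algebra $B_1$}. In the basis $x^{[s]}:=x^s/s!$ of $K[x]$, with $x^{[-1]}:=0$,
$$\der x^{[s]}=x^{[s-1]},\qquad \ints x^{[s]}=x^{[s+1]},\qquad Hx^{[s]}=(s+1)x^{[s]}.$$
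Hence
$$x=\ints H,\qquad \der\ints=1,\qquad \ints\der=1-e_{00},\qquad \der H=(H+1)\der ,$$
and the $e_{ij}=\int^ie_{00}\der^j$ are the matrix units. So $F$ consists of the matrices with finitely many nonzero entries. The generators $\der,\int,H$ of $\mI_1$ have at most one nonzero entry in each row and column, so $F$ is an ideal. Transposition interchanges $\der$ and $\int$ and fixes $H$. It is therefore an anti-automorphism of $\mI_1$ that preserves $F$, and {\em it suffices to consider left modules}.

\begin{lemma}\label{structure}
\begin{enumerate}
\item $B_1:=\mI_1/F$ is the skew Laurent polynomial algebra $K[H][\der,\der^{-1};\tau]$, where $\tau(H)=H+1$. In particular, $B_1$ is a domain in which $H$ is not a unit.
\item If $a\in\mI_1\setminus F$ then $0\neq\der^ka\in A_1$ for some $k\in\N$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. Modulo $F$, the element $\der$ is a unit with inverse $\int$, and $\der p=\tau(p)\der$ for $p\in K[H]$. So each $a\in\mI_1$ is a finite sum
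$$a=\sum_{j\geq0}p_j\der^j+\sum_{j>0}p_{-j}\ints^j+f,\qquad p_j\in K[H],\ f\in F.$$
The term containing $p_j$ occupies its own diagonal, and has infinitely many nonzero entries if $p_j\neq0$. Thus $a\in F$ iff all $p_j=0$. The last assertion holds because the degree in $H$ is additive on products.

2. For large $k$ we have $\der^kf=0$, and so $\der^ka=\sum_j\tau^k(p_j)\der^{k+j}\in A_1$. This element is nonzero since $\der$ is a unit modulo $F$. $\Box$

\medskip

{\bf Modules of linear growth}. The algebra $A_1$ is a domain with basis $\{x^i\der^j\}_{i,j\in\N}$. Let $W_n$ be the span of the $x^i\der^j$ with $i+j\leq n$. Then $W_mW_n\subseteq W_{m+n}$ and $\dim W_n=\frac12(n+1)(n+2)$. Since
$$[\der,x^i\der^j]=ix^{i-1}\der^j\quad\text{and}\quad[x,x^i\der^j]=-jx^i\der^{j-1},$$
the commutators with $x$ and $\der$ map $W_n$ into $W_{n-1}$, and only scalars commute with both $x$ and $\der$.

\medskip

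{\it Definition}. An $A_1$-module $M$ has {\em linear growth with constant $c$} if it is a union of subspaces $M_0\subseteq M_1\subseteq\cdots$ such that $W_1M_n\subseteq M_{n+1}$ and $\dim M_n\leq c(n+1)$ for all $n\in\N$.

\begin{lemma}\label{growth}
\begin{enumerate}
\item Each simple $\mI_1$-module is isomorphic to $K[x]$ or to $B_1/L$ for a nonzero left ideal $L$ of $B_1$.
\item As $A_1$-modules, $K[x]$ and $B_1/L$ have linear growth, for every nonzero left ideal $L$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The module $\mI_1e_{00}=\bigoplus_iKe_{i0}\simeq K[x]$ is simple, because $\mI_1$ contains all matrix units. Let $M$ be simple. If $e_{00}m\neq0$ for some $m\in M$, then $\mI_1e_{00}\to M$, $u\mapsto um$, is an isomorphism. Otherwise $FM=0$ and $M\simeq B_1/L$. Here $L\neq0$, since $0\neq B_1H\neq B_1$.

2. Filter $K[x]$ by degree. In $B_1$, let $V_n$ be the span of the $H^i\der^j$ with $0\leq i\leq n$ and $|j|\leq n$. Then $V_mV_n\subseteq V_{m+n}$ and $\dim V_n=(n+1)(2n+1)$, and $V_1$ contains $1$, $\der$ and $x=(H-1)\der^{-1}$. Let $M_n$ be the image of $V_n$ in $B_1/L$, and choose $k\geq 1$ and $0\neq g\in L\cap V_k$. For $n\geq k$ we have $V_{n-k}\,g\subseteq L\cap V_n$, and so
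$$\dim M_n\leq\dim V_n-\dim V_{n-k}=4nk-2k^2+3k\leq4k(n+1).$$
For $n<k$, already $\dim V_n\leq4k(n+1)$. $\Box$

\section{The Strong Compact-Fredholm Alternative}\label{ALT}

In this section, we bound kernels and cokernels on modules of linear growth (Theorem \ref{count}) and deduce the Alternative (Theorem \ref{SCFA}).

\begin{lemma}\label{indep}
Let $v_1,\ldots,v_r$ be $K$-linearly independent elements of an $A_1$-module, and let $u_1,\ldots,u_r\in W_n$. If $\sum_iu_iwv_i=0$ for all $w\in W_n$, then all $u_i=0$.
\end{lemma}

{\it Proof}. If the $u_i$ are scalars, take $w=1$. This covers $n=0$, and we use induction on $n$. For $y\in\{x,\der\}$ and $w\in W_{n-1}$,
$$\sum_i[y,u_i]wv_i=y\sum_iu_iwv_i-\sum_iu_i(yw)v_i=0.$$
Since $[y,u_i]\in W_{n-1}$, induction gives $[y,u_i]=0$ for all $i$. So the $u_i$ are scalars. $\Box$

\begin{theorem}\label{count}
Let an $A_1$-module $M$ have linear growth with constant $c$, and let $0\neq b\in W_d$. Then
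\begin{enumerate}
\item $\dim\ker(b_M)\leq4cd$.
\item $\dim\coker(b_M)\leq5cd$.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. Let $v_1,\ldots,v_r\in\ker(b_M)$ be linearly independent. Choose $s$ such that they lie in $M_s$, and let $n\geq d$. The linear map
$$W_n^{\oplus r}\longrightarrow\Hom_K\big(W_n/W_{n-d}\,b,\ M_{2n+s}\big),\qquad (u_1,\ldots,u_r)\longmapsto\Big(w\mapsto\sum_iu_iwv_i\Big),$$
is well defined because $bv_i=0$, and it is injective by Lemma \ref{indep}. As $A_1$ is a domain,
$$\dim(W_n/W_{n-d}\,b)=\dim W_n-\dim W_{n-d}\leq d(n+1).$$
Therefore
$$r\cdot\tfrac12(n+1)(n+2)\leq d(n+1)\cdot c(2n+s+1).$$
Letting $n\to\infty$ gives $r\leq4cd$.

2. Let $m_1,\ldots,m_q\in M$ be linearly independent modulo $bM$, and choose $s$ such that they lie in $M_s$. For $n\geq s$, the space $M_{n+d}$ contains $bM_n\oplus Km_1\oplus\cdots\oplus Km_q$. By statement 1,
$$\dim M_{n+d}\geq\dim M_n-4cd+q.$$
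Applying this $t$ times, we get $t(q-4cd)\leq\dim M_{s+td}\leq c(s+td+1)$. Letting $t\to\infty$ gives $q\leq5cd$. $\Box$

\begin{theorem}\label{SCFA}
{\rm (Strong Compact-Fredholm Alternative)} Let $a\in\mI_1$ and let $M$ be a nonzero left or right $\mI_1$-module of finite length. Then
\begin{enumerate}
\item $\dim\ker(a_M)<\infty$ iff $\dim\coker(a_M)<\infty$ iff $a\notin F$.
\item $\dim\im(a_M)<\infty$ iff $a\in F$.
\end{enumerate}
In particular, the elements of $F$ are compact on all simple modules, and the remaining elements of $\mI_1$ are Fredholm on all simple modules.
\end{theorem}

{\it Proof}. By transposition, we may take $M$ to be a left module. It is infinite dimensional, as one sees by taking traces in $[\der,x]=1$. So a Fredholm map on $M$ has infinite dimensional image, and a compact map on $M$ has infinite dimensional kernel and cokernel. It is thus enough to show that $a_M$ is Fredholm for $a\notin F$ and compact for $a\in F$.

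Let $a\notin F$. By the Snake Lemma we may assume that $M$ is simple, and then $M$ has linear growth (Lemma \ref{growth}). Choose $k$ with $0\neq b:=\der^ka\in A_1$ (Lemma \ref{structure}). By Theorem \ref{count}, the maps $b_M$ and $\der^k_M$ are Fredholm. Now $\ker(a_M)\subseteq\ker(b_M)$, and the sequence
$$\ker(\der^k_M)\longrightarrow M/aM\stackrel{\der^k}{\longrightarrow}M/bM$$
is exact. Hence $a_M$ is Fredholm.

Let $a\in F$. Then $a=ea$ for some idempotent $e=e_{00}+\cdots+e_{nn}$. The dimension of $eM$ is additive on short exact sequences. On a simple module it is $n+1$ or $0$, by Lemma \ref{growth}.(1). So $aM\subseteq eM$ is finite dimensional. $\Box$

\begin{corollary}\label{endo}
If $M$ is a simple $\mI_1$-module then $\dim\End_{\mI_1}(M)<\infty$.
\end{corollary}

{\it Proof}. Let $0\neq v\in M$. Since $\dim W_nv$ grows at most linearly, $bv=0$ for some $0\neq b\in A_1$. The map $\varphi\mapsto\varphi(v)$ embeds $\End_{\mI_1}(M)$ in $\ker(b_M)$, which is finite dimensional by Theorem \ref{count}. $\Box$

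\section{Coherence of the algebra $\mI_1$}\label{COH}

In this section, the Alternative is applied to one-sided ideals. We first note that Lemma \ref{indep} gives the usual bound on length.

\begin{lemma}\label{length}
An $A_1$-module $M$ of linear growth with constant $c$ has length at most $4c$.
\end{lemma}

{\it Proof}. For a nonzero element $v$ of any $A_1$-module, Lemma \ref{indep} embeds $W_n$ in $\Hom_K(W_nv,W_{2n}v)$. Hence $\dim W_{2n}v\geq n/2$. Given submodules $0=N_0\subsetneq\cdots\subsetneq N_l\subseteq M$, choose $v_i\in N_i\setminus N_{i-1}$, all lying in some $M_s$. Applying the bound to the image of $v_i$ in $N_i/N_{i-1}$ and summing over $i$, we get $ln/2\leq\dim M_{2n+s}\leq c(2n+s+1)$ for all $n$. So $l\leq4c$. $\Box$

\medskip

We use Chase's criterion \cite{Chase}: a ring is left coherent iff the left annihilator of each element and the intersection of any two finitely generated left ideals are finitely generated.

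\begin{theorem}\label{coherent}
The following statements and their right-hand versions hold.
\begin{enumerate}
\item For $a\in\mI_1\setminus F$, the map $\cdot a:\mI_1\to\mI_1$, $u\mapsto ua$, has kernel and cokernel of finite length.
\item Each $\mI_1$-module of finite length is cyclic.
\item A left ideal not contained in $F$ has two generators. A finitely generated left ideal contained in $F$ has one.
\item The algebra $\mI_1$ is left coherent.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. The right module $N:=e_{00}\mI_1$ is simple, and $F\simeq K[x]\otimes_KN$ as a bimodule, via $e_{ij}\mapsto x^{[i]}\otimes e_{0j}$. By Theorem \ref{SCFA} for $N$, the kernel and cokernel of $\cdot a$ on $F$ are finite direct sums of copies of $K[x]$. On $B_1$, the map $\cdot a$ is injective, and its cokernel has finite length by Lemmas \ref{growth} and \ref{length}. Now apply the Snake Lemma.

The module $B_1$ has infinite length, since the chain $B_1H^i$ is strictly descending. Together with statement 1, this shows that {\em a left ideal has finite colength iff it is not contained in $F$}.

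2. Let $U$ be a simple submodule of a nonzero module $M$ of finite length. By induction on length, $M=\mI_1v+U$ for some $v$. The annihilator of $v$ has finite colength, so it contains an element $a\notin F$. By Theorem \ref{SCFA}, $au\neq0$ for some $u\in U$. Then $\mI_1(v+u)$ contains $au$, hence $U$, hence $v$.

3. If $a\in I\setminus F$ then $I/\mI_1a$ is cyclic, by statements 1 and 2. The left module $F$ is semisimple, so its finitely generated submodules have finite length and are cyclic.

4. The left annihilator of $a$ has finite length if $a\notin F$, and contains a power of $\der$ if $a\in F$. Let $I$ and $J$ be finitely generated left ideals. If one of them lies in $F$ then $I\cap J$ has finite length. Otherwise $I\cap J$ has finite colength, and so is not contained in $F$. In every case the left ideal in question is finitely generated, by statement 2 or 3. $\Box$

\section{Classification of simple $\mI_1$-modules}\label{CLASS}

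In this section, we prove the classification (Theorem 2.1, \cite{Bav-line}). By Lemma \ref{growth}.(1), the simple $\mI_1$-modules are $K[x]$, on which $F$ acts nontrivially, and the simple $B_1$-modules.

Let $S:=K[H]\setminus\{0\}$ and $\CB_1:=S^{-1}B_1=K(H)[\der,\der^{-1};\tau]$. The $S$-torsion elements of a $B_1$-module form a submodule, so a simple $B_1$-module is either torsion or torsion free. The algebra $\CB_1$ is Euclidean. Its simple modules are the $\CB_1/\CB_1b$ with $b$ irreducible, and two irreducible elements are {\em similar} if they give isomorphic modules. After multiplying on the left by a unit, we may assume that
\begin{equation}\label{form}
b=\beta_0+\der^{-1}\beta_1+\cdots+\der^{-m}\beta_m,\qquad\beta_j\in K[H],\quad\beta_0\beta_m\neq0,\quad m>0.
\end{equation}

{\it Definition}. An element (\ref{form}) is {\em normal} if, for every maximal ideal $\gp$ of $K[H]$, the conditions $\beta_0\in\tau^t(\gp)$ and $\beta_m\in\tau^s(\gp)$ imply $t<s$.

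\begin{theorem}\label{classification}
\begin{enumerate}
\item The simple torsion $B_1$-modules are the $B_1/B_1\gp$, where $\gp$ is a maximal ideal of $K[H]$. Two of them are isomorphic iff the ideals lie in one $\langle\tau\rangle$-orbit.
\item Let $b$ be as in (\ref{form}) and irreducible in $\CB_1$. There exist $\alpha,\beta\in S$ such that $\beta b\alpha^{-1}$ is normal. For any such pair, the $B_1$-socle of $\CB_1/\CB_1b$ is the simple module
$$(B_1\alpha+\CB_1b)/\CB_1b\simeq B_1/(B_1\cap\CB_1b\alpha^{-1}).$$
\item The map $M\mapsto S^{-1}M$ is a bijection from the isomorphism classes of simple torsion free $B_1$-modules to those of simple $\CB_1$-modules, and its inverse is the socle. So the former are the modules $B_1/(B_1\cap\CB_1b)$, with $b$ normal, irreducible in $\CB_1$ and unique up to similarity.
\end{enumerate}
\end{theorem}

{\it Proof}. 1. We have $B_1/B_1\gp=\bigoplus_{i\in\Z}\der^i(K[H]/\gp)$. The summands are pairwise non-isomorphic simple $K[H]$-modules, with annihilators $\tau^i(\gp)$, and the powers of $\der$ permute them transitively. So $B_1/B_1\gp$ is simple and it determines the orbit of $\gp$. Conversely, a simple torsion module has a nonzero element killed by some $\gp$, and any simple module with such an element is isomorphic to $B_1/B_1\gp$. Applied to $\der^i$ times this element, the same remark shows that $\gp$ may be replaced by $\tau^i(\gp)$.

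2. For $n\in\N$, put $\alpha:=\prod_{i=-n}^{0}\tau^i(\beta_0)$ and $\beta:=\prod_{i=-n-m}^{-1}\tau^i(\beta_0)$. The coefficients $\tau^j(\beta)\beta_j\alpha^{-1}$ of $\beta b\alpha^{-1}$ are polynomials. For $j=0$ and $j=m$ they are, respectively,
$$\prod_{i=-n-m}^{-n-1}\tau^i(\beta_0)\qquad\text{and}\qquad\beta_m\prod_{i=1}^{m-1}\tau^i(\beta_0).$$
The second does not depend on $n$, so $\beta b\alpha^{-1}$ is normal for large $n$.

For any pair as in the statement, the annihilator in $\CB_1$ of $\alpha+\CB_1b$ is $\CB_1\beta b\alpha^{-1}$. We may therefore assume that $b$ is normal and $\alpha=1$. Put $N:=\CB_1/\CB_1b$ and $M:=(B_1+\CB_1b)/\CB_1b$. Every nonzero $B_1$-submodule $M'$ of $N$ satisfies $S^{-1}M'=N$. So $N/M'$ is torsion and $M'$ is essential in $N$. It remains to show that $M$ is simple.

If it is not, then $M$ has a nonzero cyclic torsion factor module, and so it maps onto some $B_1/B_1\gp$. The image $v\neq0$ of $1$ satisfies $bv=0$. Let $v_s$ and $v_t$, $s\leq t$, be the lowest and highest nonzero components of $v$. The components of $bv$ in degrees $t$ and $s-m$ are $\beta_0v_t$ and $\der^{-m}\beta_mv_s$. Hence $\beta_0\in\tau^t(\gp)$ and $\beta_m\in\tau^s(\gp)$, which contradicts normality.

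3. Let $M$ be simple and torsion free. Each nonzero $B_1$-submodule of $S^{-1}M$ meets $M$, and so contains it. Thus $S^{-1}M$ is a simple $\CB_1$-module with socle $M$. By statement 2, every simple $\CB_1$-module arises in this way. $\Box$

\end{document}
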